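\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newcommand{\R}{\mathbb R}
\newcommand{\Sn}{\mathbb S^{n-1}}
\newcommand{\Ko}{\mathcal K_o^n}
\newcommand{\Kc}{\overline{\mathcal K}{}_o^n}
\newcommand{\Hm}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[The $L_p$ Gaussian Minkowski problem without symmetry]
{The $L_p$ Gaussian Minkowski problem for $p<1$ without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{52A40, 52A38, 35J96}
\keywords{Gaussian volume, $L_p$ Gaussian Minkowski problem, Monge--Amp\`ere equation, minimax method, convex body}

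\begin{abstract}
For every $p\le0$ and every positive H\"older density, the normalized $L_p$ Gaussian Minkowski problem is solved at every Gaussian volume $v\in(0,1)$, with no symmetry assumption. Classical solutions exist for all such densities exactly when $v\ge\frac12$ or $p\le2-n$. For general measures and $1-n<p\le0$, existence can fail at $v=\frac12$. For $p<1$ and general measures, the non-normalized problem is solved up to a sharp threshold. It has at least two solutions below the threshold and at least three for small multiples of the measure.
\end{abstract}

\maketitle

\section{Introduction}

The Minkowski problem asks which measures on the unit sphere are surface area measures of convex bodies. It has long been the model for characterization problems in convex geometry; see \cite{Sch}. Its $L_p$ version, due to Lutwak \cite{Lut}, becomes much harder for $p\le0$. Obstructions to existence appear in the logarithmic case $p=0$ \cite{BLYZ} and in the centro-affine case $p=-n$ \cite{CW}.

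Huang, Xi and Zhao \cite{HXZ} replaced volume by Gaussian measure and solved the resulting problem for even measures of small mass. Evenness was removed in \cite{FLX}. Liu \cite{Liu} introduced the $L_p$ Gaussian Minkowski problem and studied it for $p>0$. The range $p\le0$ was treated for even data by Feng, Hu and Xu \cite{FHX} and, in part, by Sheng and Xue \cite{SX}. Here we study this range without symmetry.

Let $n\ge2$. We write $\Ko$ for the convex bodies in $\R^n$ with the origin in their interior, and $\Kc$ for the convex bodies that contain the origin. The standard Gaussian measure is $\gamma=\gamma_n$, its density is $\varphi_n$, and $\sigma$ is spherical Lebesgue measure. For $K\in\Kc$ with support function $h_K$ and Gauss map $\nu$, and for $p<1$, put
\[
S_\gamma(K,U)=\int_{\nu^{-1}(U)}\varphi_n\,d\Hm^{n-1},\qquad
S_{p,\gamma}(K,\cdot)=h_K^{1-p}S_\gamma(K,\cdot).
\]
Call a finite Borel measure on $\Sn$ \emph{admissible} if it is not concentrated on a closed hemisphere. For $K\in\Ko$, the measure $S_{p,\gamma}(K,\cdot)$ is admissible.

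\medskip
\noindent\textbf{The $L_p$ Gaussian Minkowski problem.} Given an admissible measure $\mu$, find a convex body $K$ such that
\begin{equation}\label{eq}
S_{p,\gamma}(K,\cdot)=t\mu .
\end{equation}
In the \emph{normalized} problem, $\gamma(K)=v$ is prescribed and $t>0$ is free. In the \emph{non-normalized} problem, $t>0$ is prescribed.
\medskip

For $\mu=f\sigma$, equation \eqref{eq} is the weak form of
\[
(2\pi)^{-n/2}h^{1-p}e^{-(|\nabla h|^2+h^2)/2}\det(\nabla^2h+hI)=tf .
\]
The main result of \cite{FHX} is the following.

\begin{thmA}[\cite{FHX}]
If $p\le0$ and $\mu$ is even and admissible, then the normalized problem with $v=\frac12$ has an origin-symmetric solution.
\end{thmA}

Langharst, Liu and Tang \cite{LLT} considered other volumes and other rotation invariant weights. Without symmetry, their result gives the following for the Gaussian weight.

\begin{thmB}[\cite{LLT}]
Let $\mu$ be admissible. If $p=0$, assume also the strict subspace concentration inequality. Then the normalized problem has a solution in $\Ko$ for $\frac12<v<1$, and also for $v=\frac12$ if $p\ge0$.
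\end{thmB}

Every body with $\gamma(K)=v>\frac12$ contains a fixed centered ball. For $v\le\frac12$ this is false, and bodies of Gaussian volume $v$ can degenerate to cones. Our first result covers every volume.

\begin{theorem}\label{T1}
Let $p\le0$, $0<v<1$, $0<\alpha<1$, and let $f\in C^\alpha(\Sn)$ be positive. Then there are $K\in\Kc$ and $t>0$ such that
\[
\gamma(K)=v,\qquad S_{p,\gamma}(K,\cdot)=tf\sigma .
\]
If $v\ge\frac12$ or $p\le2-n$, then $K\in\Ko$ and $h_K\in C^{2,\alpha}(\Sn)$.
\end{theorem}

The exponents $p\le-n$ are included. Unless $(p,v)=(1-n,\frac12)$, the existence proof uses only that $f$ lies between two positive constants.

We construct solutions for a dense set of volumes by a minimax argument and Struwe's monotonicity trick \cite{Str}. The ideas of maximizing over the position of the origin and of modifying $h^{1-p}$ near zero come from Chou and Wang \cite{CW}. The main work is to reach \emph{every} volume. We show that solutions can degenerate only at $v=\frac12$, and then treat this volume separately for $p>1-n$, $p<1-n$ and $p=1-n$. The last case requires an identity of Pohozaev type.

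The second result shows that the condition for $K\in\Ko$ in Theorem \ref{T1} is optimal. It also shows that evenness cannot simply be deleted from Theorem A.

\begin{theorem}\label{T2}
\textup{(i)} If $2-n<p<1$ and $0<v<\frac12$, then there is a positive $f\in C^\infty(\Sn)$ for which the normalized problem has no solution in $\Ko$.

\textup{(ii)} If $1-n<p\le0$, $u_0\in\Sn$ and $\eta>0$ is small, then the normalized problem for $\mu=\delta_{u_0}+\eta\sigma$ and $v=\frac12$ has no solution in $\Kc$.
\end{theorem}

Two questions about general measures remain open here. We do not decide whether existence can fail at $v=\frac12$ when $p\le1-n$, or whether it can fail in the larger class $\Kc$ for some $p\le0$ and $v<\frac12$.

Finally, we remove both the symmetry and the normalizing factor from Theorem A, for all measures.

\begin{theorem}\label{T3}
Let $p<1$ and let $\mu$ be admissible. Then
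\[
t^*=\max\{t:\ t\mu\le S_{p,\gamma}(L,\cdot)\ \text{for some }L\in\Kc\}
\]
exists in $(0,\infty)$, and the following hold.

\textup{(i)} Equation \eqref{eq} has a solution in $\Ko$ if $0<t\le t^*$, and none in $\Kc$ if $t>t^*$.

\textup{(ii)} For $0<t<t^*$ it has at least two solutions in $\Kc$.

\textup{(iii)} For all small $t>0$ it has three solutions in $\Kc$ whose Gaussian volumes tend to $0$, $\frac12$ and $1$, respectively, as $t\to0$.
\end{theorem}

Thus a measure equals $S_{p,\gamma}(K,\cdot)$ for some $K\in\Ko$ if and only if it is admissible and dominated by some $S_{p,\gamma}(L,\cdot)$. For $p\ge1$, non-normalized solutions for measures of small mass were found in \cite{HXZ,FLX,Liu,FHX}. Solutions of small Gaussian volume were studied in the plane \cite{CHLZ,WLiu} and for even data with $1\le p<n$ \cite{Tang,LLT}. Our proof of (i) and (ii) adapts to polytopes the classical combination of subsolutions and degree theory; see Amann \cite{Am}.

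Section 2 collects basic facts, and Section 3 contains the a priori estimates. Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Sections 4, 5 and 6.

\section{Preliminaries}

Throughout, $p<1$, $B$ is the unit ball, $|\mu|=\mu(\Sn)$, $\varphi=\varphi_1$ and $\Phi(s)=\int_{-\infty}^s\varphi$. Positive constants $c,C$ may change from line to line. For $w\in\Sn$ we write $x_w=\langle x,w\rangle$ and $H(w,a)=\{x:x_w\le a\}$. We put $s_\pm=\max(\pm s,0)$. On $\partial K$ we use the measure $dA=\varphi_n\,d\Hm^{n-1}$, and we often write $h$ for $h_K$.

Monotonicity of surface area gives $\Hm^{n-1}(\partial K\cap M)\le\Hm^{n-1}(\partial M)$ for convex bodies $K,M$. Summing over spherical shells, we obtain
\begin{equation}\label{tail}
\int_{\partial K\cap\{|x|\ge\rho\}}|x|^k\,dA\le C(n,k)e^{-\rho^2/4}\qquad(k,\rho\ge0).
\end{equation}
The Gaussian isoperimetric inequality \cite{Bor} implies, in every dimension,
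\begin{equation}\label{iso}
A(\partial K)\ge c\,\gamma(K)(1-\gamma(K)).
\end{equation}
By the divergence theorem,
\begin{equation}\label{div}
\int h_K\,dS_\gamma(K,\cdot)=\int_K(n-|x|^2)\,d\gamma .
\end{equation}
If $K\in\Kc$ and $u,u'\in\Sn$ make the angle $\theta$, then $K$ is covered by a wedge of angle $\pi-\theta$ and two slabs. Hence
\begin{equation}\label{wedge}
\gamma(K)\le\frac12-\frac{\theta}{2\pi}+\max\{h_K(u),h_K(u')\}.
\end{equation}
A convex body with $\gamma(K)\ge\frac12$ belongs to $\Ko$. The measure $S_\gamma(K,\cdot)$ depends weakly continuously on the convex body $K$, because the support measures do \cite[Theorem 4.2.1]{Sch}.

A \emph{weight} is a continuous nondecreasing function $\psi$ on $[0,\infty)$ with $0<\psi(s)\le s^{1-p}$ for $s>0$. Put $\ell(t)=\sqrt{\log(3+1/t)}$.

\begin{lemma}\label{compact}
Let $\mu_j\to\mu$ weakly, with $\mu$ admissible. Suppose that weights $\psi_j$, bodies $K_j\in\Kc$ and numbers $t_j>0$ satisfy
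\[
\psi_j(h_{K_j})S_\gamma(K_j,\cdot)\ge t_j\mu_j .
\]
Then $t_j\le C$ and $K_j\subset C\ell(t_j)B$ for large $j$, where $C=C(n,p,\mu)$.

Suppose also that $\inf t_j>0$ and $\psi_j\to\psi$ locally uniformly. Then a subsequence of $(t_j,K_j)$ converges to some $(t,K)$ with $K\in\Kc$ and $\psi(h_K)S_\gamma(K,\cdot)\ge t\mu$. Equality holds if it holds for every $j$.
\end{lemma}

\begin{proof}
The integrals $\int(u_w)_+\,d\mu_j$ converge uniformly in $w$ to a positive continuous function. So there is $\delta>0$ with $\mu_j(\{u_w\ge\delta\})\ge\delta$ for all $w$ and all large $j$. If $Rw\in K_j$ with $R\ge0$, every boundary point with normal in this cap has $|x|\ge\delta R$. By \eqref{tail}, $t_j\delta\le Ce^{-\delta^2R^2/4}$. This proves the first assertion.

If $\inf t_j>0$, the bodies are uniformly bounded. On a bounded interval, $s^{1-p}\le\eps+C_\eps s$. Hence \eqref{div} gives $t_j|\mu_j|\le C\eps+nC_\eps\gamma(K_j)$, and so $\gamma(K_j)\ge c$. Blaschke's selection theorem and weak continuity finish the proof.
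\end{proof}

Let $u_1,\dots,u_N$ be distinct unit vectors not contained in a closed hemisphere. For $a\in(0,\infty)^N$, put $P(a)=\bigcap_iH(u_i,a_i)$ and $F_i(a)=S_\gamma(P(a),\{u_i\})$. Fubini's theorem gives
\begin{equation}\label{facet}
\frac{\partial\gamma(P(a))}{\partial a_i}=F_i(a)
=\varphi(a_i)\,\gamma_{n-1}\big(\{x\in u_i^\perp:\langle x+a_iu_i,u_k\rangle\le a_k\ \text{for }k\ne i\}\big).
\end{equation}
Thus $F_i\le\varphi(a_i)$, the function $F_i$ is nondecreasing in $a_k$ for $k\ne i$, and it extends continuously to $[0,\infty]^N$. If $F_i(a)>0$, then $h_{P(a)}(u_i)=a_i$.

\section{A priori estimates}

In this section we study solutions of \eqref{eq} with $t$ small. For $K\in\Kc$ and $w\in\Sn$, put
\[
D(K,w)=\int_{\partial K}|\nu-w|\,dA .
\]
Write $K=\{y+sw:y\in\Omega,\ g_-(y)\le s\le g_+(y)\}$, where $\Omega$ is the projection of $K$ onto $w^\perp$. For locally bounded Borel functions $\chi$,
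\begin{equation}\label{graph}
\int_{\partial K}\chi(x_w)(\nu_w)_\pm\,dA=\int_\Omega\chi(g_\pm)\varphi(g_\pm)\,d\gamma_{n-1}.
\end{equation}
The first lemma says that a body with nearly constant normal nearly fills a half-space.

\begin{lemma}\label{flat}
Suppose that $|a|\le a_0$ and $A(\partial K\cap\{x_w\ge a\})\ge\kappa>0$. There are $c,C$, depending only on $n,a_0,\kappa$, such that
\begin{equation}\label{flat1}
\gamma(H(w,a)\setminus K)\le C\,D(K,w).
\end{equation}
If $D(K,w)\le c$, then every Borel function $\omega:\R\to[0,1]$ satisfies
\begin{equation}\label{flat2}
\int_{H(w,a)\setminus K}\omega(x_w)\,d\gamma\le C\int_{\partial K}\big(\omega(x_w)|\nu-w|+(\nu_w)_-\big)\,dA .
\end{equation}
\end{lemma}

\begin{proof}
Inequality \eqref{flat1} is trivial unless $D=D(K,w)$ is small. In that case it follows from \eqref{flat2}, since $(\nu_w)_-\le|\nu-w|$.

Let $K_s=\{y\in w^\perp:y+sw\in K\}$ and $m(s)=\gamma_{n-1}(K_s)$. Where $g_->a$, we have $\varphi(g_+)\le e^{a_0^2/2}\varphi(g_-)$. Hence, by \eqref{graph},
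\[
\kappa-D\le\int_{\{g_+\ge a\}}\varphi(g_+)\,d\gamma_{n-1}\le m(a)+CD .
\]
So $m(a)\ge\kappa/2$ for small $D$. For almost every $s\le a$, inequality \eqref{iso} in $w^\perp$ gives
\begin{align*}
m(a)(1-m(s))&\le m(s)(1-m(s))+\gamma_{n-1}(K_a\setminus K_s)\\
&\le C\int_{\partial K_s}\varphi_{n-1}\,d\Hm^{n-2}+\gamma_{n-1}(\{y\in K_a:g_-(y)>s\}).
\end{align*}
Multiply by $\omega(s)\varphi(s)$ and integrate over $s\le a$. By the coarea formula, the first term contributes at most $C\int\omega(x_w)\sqrt{1-\nu_w^2}\,dA$, and $\sqrt{1-\nu_w^2}\le|\nu-w|$. The second contributes at most $\int_{K_a}\Phi(g_-)\,d\gamma_{n-1}$. This is at most $C\int(\nu_w)_-\,dA$, because $\Phi\le C\varphi$ on $(-\infty,a_0]$.
\end{proof}

\begin{corollary}\label{cor}
If $K_j\in\Kc$, $\gamma(K_j)\to v\in(0,1)$ and $D(K_j,w_j)\to0$, then $v\ge\frac12$.
\end{corollary}

\begin{proof}
Since $\langle x,\nu\rangle\ge0$, we have $(x_{w_j})_-\le|x||\nu-w_j|$ on $\partial K_j$. By \eqref{tail} and the Cauchy--Schwarz inequality, $\int(x_{w_j})_-\,dA\to0$. In view of \eqref{iso}, Lemma \ref{flat} applies for any fixed $a<0$ and large $j$. It gives $v\ge\Phi(a)$.
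\end{proof}

The next lemma is the key to excluding cones. Let $U_s=\{u\in\Sn:h_K(u)\le s\}$.

\begin{lemma}\label{edge}
Let $\psi$ be a weight with $\psi(2s)\le C_0\psi(s)$ for all $s$. Let $K\in\Kc$ satisfy $\gamma(K)\ge v_0>0$ and $\psi(h_K)S_\gamma(K,\cdot)\ge\tau\sigma$. Then
\[
\tau\,\sigma(U_s)\diam U_s\le C(n,v_0,C_0)\,s\,\psi(s)\qquad(0<s\le v_0/2).
\]
\end{lemma}

\begin{proof}
We may assume that $d=\diam U_s>0$. Choose $u_1,u_2\in U_s$ with $|u_1-u_2|=d$. By \eqref{wedge}, their angle is at most $\pi(1-v_0)$. Hence $\lambda=2/|u_1+u_2|$ lies in $[1,C]$. The set
\[
Z=\{\rho u+\lambda(u_1+u_2):0\le\rho\le1,\ u\in U_s\}
\]
has volume $\sigma(U_s)/n$ and lies in $\{1\le|\xi|\le3\}$. So its radial projection $U'\subset\Sn$ satisfies $\sigma(U')\ge3^{-n}\sigma(U_s)$. By subadditivity, $h_K\le(1+2\lambda)s$ on $U'$.

If $\xi\in Z$ is an outer normal at $x\in\partial K$, then
\[
0\le\langle x,\xi\rangle\le s+\lambda s+\lambda\langle x,u_i\rangle\qquad(i=1,2).
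\]
Thus $|\langle x,u_i\rangle|\le2s$. All such $x$ therefore lie in the product of $\R^{n-2}$ with a rectangle of sides $Cs$ and $Cs/d$, parallel to $u_1+u_2$ and $u_1-u_2$. Those with $|x|\le k$, where $k\ge1$, lie in a box of surface area at most $Ck^{n-2}s/d$. Summing over shells gives $S_\gamma(K,U')\le Cs/d$. Consequently
\[
3^{-n}\tau\sigma(U_s)\le\psi((1+2\lambda)s)\,S_\gamma(K,U')\le C\psi(s)s/d .\qedhere
\]
\end{proof}

\begin{theorem}\label{nocone}
Let $f$ lie between two positive constants. Let $\psi_j$ be weights with $\psi_j(2s)\le C_0\psi_j(s)$ and $\psi_j(s)\to s^{1-p}$. Suppose that $K_j\in\Ko$ satisfy
\[
\psi_j(h_{K_j})S_\gamma(K_j,\cdot)=t_jf\sigma,\qquad t_j\to0,\qquad\gamma(K_j)\to v\in(0,1).
\]
Then $v=\frac12$.
\end{theorem}

\begin{proof}
For fixed $\delta\in(0,v/4)$, we have $S_\gamma(K_j,\Sn\setminus U_\delta)\le Ct_j/\psi_j(\delta)\to0$. Let $w_j$ minimize $h_{K_j}$ on $\Sn$. By \eqref{iso}, $h_{K_j}(w_j)\to0$, and so $v\le\frac12$.

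Every nonempty $U_s$ contains $w_j$. For $s\le\delta$ and large $j$, Lemma \ref{edge} gives
\[
\int_{U_s\setminus U_{s/2}}|u-w_j|\,dS_\gamma(K_j,u)\le\frac{Ct_j\,\sigma(U_s)\diam U_s}{\psi_j(s/2)}\le Cs .
\]
Since $h_{K_j}>0$, these sets with $s=2^{-k}\delta$, $k\ge0$, cover $U_\delta$. Hence $\limsup D(K_j,w_j)\le C\delta$. Let $\delta\to0$ and apply Corollary \ref{cor}.
\end{proof}

We turn to the volume $\frac12$. For $p>1-n$ it will be approached from above.

\begin{lemma}\label{sub}
Let $1-n<p\le0$. There are $0<\beta<\beta'<1$ and $C$, depending only on $n,p$, with the following property. If $\gamma(K)\ge\frac12$ and $r=\min_{\Sn}h_K$, then
\[
\int h^p\,d\sigma\le C,\qquad\int h^{p-1}\,d\sigma\le Cr^{-\beta},\qquad\int(h+h^{1-p})\,dS_\gamma(K,\cdot)\le Cr^{\beta'} .
\]
\end{lemma}

\begin{proof}
Let $h(w)=r$. By \eqref{wedge}, $h(u)\ge|u-w|/(2\pi)$, which gives the first bound. Choose $\beta\in(0,1)$ with $p-1+\beta>1-n$. Then $h^{p-1}\le Cr^{-\beta}|u-w|^{p-1+\beta}$ gives the second.

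For the third we may assume $r\le1$, by \eqref{tail}. Let $H=H(w,0)$. Then $\gamma(H\setminus K)\le\gamma(K\setminus H)\le r$ and $\int_H(n-|x|^2)\,d\gamma=0$. By \eqref{div} and H\"older's inequality, $\int h\,dS_\gamma\le C_br^b$ for every $b\in(0,1)$. H\"older's inequality and \eqref{tail} then give
\[
\int h^{1-p}\,dS_\gamma\le\Big(\int h\,dS_\gamma\Big)^b\Big(\int h^{\frac{1-p-b}{1-b}}\,dS_\gamma\Big)^{1-b}\le Cr^{b^2}.
\]
Take $\beta'=b^2>\beta$.
\end{proof}

For $p\le1-n$ the volume $\frac12$ will be approached from below.

\begin{theorem}\label{super}
Let $p\le1-n$, and let $f$ lie between two positive constants. If $p=1-n$, assume also $f\in C^\alpha(\Sn)$. Suppose that $K\in\Ko$ satisfies
\[
S_{p,\gamma}(K,\cdot)=tf\sigma,\qquad\tfrac25\le\gamma(K)\le\tfrac12,\qquad\int h_K^p\,d\sigma\le C_1 .
\]
Then $t\ge c(n,p,f,C_1)>0$.
\end{theorem}

\begin{proof}
Suppose that $t$ is small. Put $\ell=\ell(t)$ and $r=h(w)=\min_{\Sn}h$. By Lemma \ref{compact}, $K\subset C\ell B$, so $h$ is $C\ell$-Lipschitz. By \eqref{iso}, $r^{1-p}\le Ct$; in particular $r\le1$.

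We have $h\le Cr$ on the cap of radius $r/\ell$ about $w$. Thus $r^{p+n-1}\le C\ell^{n-1}$. If $p<1-n$, this contradicts $r^{1-p}\le Ct$ for small $t$.

From now on $p=1-n$, and $\theta=\theta(u)$ denotes the angle between $u$ and $w$.

\smallskip\noindent\textbf{Step 1.} We show that $K$ is close to $H=H(w,0)$.

Suppose $s=h(u)\le\frac1{10}$. Then $\theta\le2\pi/5$ by \eqref{wedge}, so $h\le2s$ on the arc from $w$ to $u$. Hence $h\le Cs$ on the $(s/\ell)$-neighborhood of this arc, which has measure at least $c\theta(s/\ell)^{n-2}$. The bound on $\int h^{1-n}d\sigma$ gives $\theta\le C\ell^{n-2}h(u)$. This is trivially true also when $h(u)>\frac1{10}$.

Now $\int h\,dS_\gamma=t\int h^pf\,d\sigma\le Ct$, and on $\partial K$ we have
\begin{equation}\label{height}
|x_w|\le h(\nu)+C\ell|\nu-w| .
\end{equation}
It follows that
\begin{equation}\label{near}
\int_{\partial K}(|\nu-w|+|x_w|)\,dA\le C\ell^{n-1}t .
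\end{equation}
By \eqref{near} and \eqref{iso}, both parts of Lemma \ref{flat} apply with $a=-t^{2/3}$ and a fixed $\kappa$. In particular, $\gamma(H\setminus K)\le Ct^{2/3}$.

\smallskip\noindent\textbf{Step 2.} With $\omega(s)=\min(|s|,1)$, we show that
\begin{equation}\label{rem}
\mathcal R:=\int_{\partial K}\big(\omega(x_w)|\nu-w|^\alpha+(\nu_w)_-\big)\,dA\le Ct\ell^{p-\alpha/2}.
\end{equation}

The set $\{x_w\le0<x_u\}$ is the product of $\R^{n-2}$ with a planar sector of angle $\theta$. On the middle third of this sector, $x_u\ge\theta\rho/4$, where $\rho$ is the planar radius. Therefore
\[
\frac{\theta}{6\pi}e^{-8h(u)^2/\theta^2}\le\gamma(H\setminus K)\le Ct^{2/3}.
\]
Hence $h(u)\ge c\ell\theta$ whenever $\theta\ge t^{1/3}$. For such normals, \eqref{height} gives $|x_w|\le Ch$, and so $\omega(x_w)\le Ch^{1-\alpha/2}$. Their contribution to $\mathcal R$ is at most
\[
Ct\int(\ell\theta)^{p-\alpha/2}\theta^\alpha\,d\sigma+Ct\ell^{p-1}\le Ct\ell^{p-\alpha/2},
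\]
since $\theta^{1-n+\alpha/2}$ is integrable. By \eqref{near}, the normals with $\theta<t^{1/3}$ contribute at most $C\ell^{n-1}t^{1+\alpha/3}$. This proves \eqref{rem}.

\smallskip\noindent\textbf{Step 3.} We bound from above the integral
\[
I=\int_{\partial K\cap\{x_w\ge-1\}}x_w(\nu_w)_+\,dA .
\]
For $g\in[-\infty,\infty)$,
\[
1_{\{g\ge-1\}}\,g\varphi(g)\le\Phi(g)-\frac12+C\int_{\min(g,0)}^0\omega(s)\varphi(s)\,ds .
\]
For $g\ge-1$ this follows from $g\varphi(g)=\Phi(g)-\frac12-\int_0^gs^2\varphi(s)\,ds$. For $g<-1$ it holds once $C$ is large. Take $g=g_+$ on $\Omega$ and $g=-\infty$ elsewhere, and integrate over $w^\perp$. By \eqref{graph},
\[
I\le\gamma(K)-\frac12+\int_\Omega\Phi(g_-)\,d\gamma_{n-1}+C\int_{H\setminus K}\omega(x_w)\,d\gamma .
\]
Since $g_-\le1$, the first integral is at most $C\int(\nu_w)_-\,dA$. By \eqref{flat2}, the second is at most $a^2+C\mathcal R$. As $\gamma(K)\le\frac12$, we obtain
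\begin{equation}\label{upper}
I\le Ct\ell^{p-\alpha/2}.
\end{equation}

\smallskip\noindent\textbf{Step 4.} We bound $I$ from below.

The measure $S_\gamma(K,\cdot)$ is absolutely continuous, so $x_w=\partial_wh(\nu(x))$ for almost every $x\in\partial K$. On the domain of $I$ we have $|x_w|\le1$, and outside it $x_w<0$. H\"older continuity of $f$ therefore gives
\[
I+C\mathcal R\ge\int_{\partial K}x_w(\nu_w)_+\frac{f(w)}{f(\nu)}\,dA
=tf(w)\int_{\{u_w>0\}}u_w\,h^{-n}\,\partial_wh\,d\sigma .
\]
For $\xi\in w^\perp$, put $q=\sqrt{1+|\xi|^2}$, $u=(w+\xi)/q$ and $\tilde h(\xi)=h(w+\xi)=qh(u)$. Then $d\sigma=q^{-n}d\xi$ and $\partial_wh=\tilde h-\langle\xi,\nabla\tilde h\rangle$. The last integral equals
\[
\int_{w^\perp}\frac{\tilde h-\langle\xi,\nabla\tilde h\rangle}{q\,\tilde h^{n}}\,d\xi
=\frac1{n-1}\int_{w^\perp}\frac{\operatorname{div}(\tilde h^{1-n}\xi)}{q}\,d\xi
=\frac1{n-1}\int_{w^\perp}\tilde h^{1-n}\frac{|\xi|^2}{q^3}\,d\xi .
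\]
There is no boundary term at infinity, because $\tilde h\ge rq$. Since $\tilde h\le C\ell q$, the right side is at least $c\ell^{1-n}=c\ell^p$. With \eqref{rem} and \eqref{upper}, we get $\ell^{\alpha/2}\le C$. This is false for small $t$.
\end{proof}

\section{Existence of normalized solutions}

In this section we prove Theorem \ref{T1}. We first set up a finite-dimensional problem, which will be used again in Section 6.

\subsection{A minimax problem for polytopes}\label{setup}
Let $\mu$ be admissible and let $\psi$ be a weight. Choose measures $\mu_j=\sum_{i=1}^Nm_i\delta_{u_i}$ converging weakly to $\mu$, with all $m_i>0$ and with $\{u_i\}$ a $1/j$-dense subset of $\Sn$. The dependence of $N,m_i,u_i$ on $j$ is suppressed. Write $\one=(1,\dots,1)$ and $P=P(\one)$. Then $B\subset P$, and $P\to B$ as $j\to\infty$. Put
\[
\psi_j(s)=\min\{\psi(s),js\},\qquad G_j(s)=\int_1^s\frac{d\lambda}{\psi_j(\lambda)},\qquad G(s)=\int_1^s\frac{d\lambda}{\psi(\lambda)} .
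\]
The function $G_j$ is an increasing bijection from $(0,\infty)$ onto $\R$. On any compact subinterval it equals $G$ for large $j$.

We use the coordinates $y_i=m_iG_j(a_i)$, and define on $\R^N$
\[
W(y)=\gamma(P(a)),\qquad J(y)=\sum_iy_i .
\]
Then $\partial_iW=\psi_j(a_i)F_i(a)/m_i$. By \eqref{facet}, this extends continuously to $[-\infty,\infty]^N$ and vanishes where $y_i=\pm\infty$. So $\nabla W$ is bounded and uniformly continuous, and
\begin{equation}\label{PS}
\text{every sequence along which }\nabla W\to t\one\text{ with }t>0\text{ is bounded.}
\end{equation}
If $\nabla W(y)=t\one$ with $t>0$, then $K=P(a)$ satisfies $h_K(u_i)=a_i$ and
\begin{equation}\label{disc}
\psi_j(h_K)S_\gamma(K,\cdot)=t\mu_j .
\end{equation}

Fix $0<v_0<v_1<\frac12$ and put $r_0=v_0^2/8$. For $z\in B$, the ball $\rho(B-z)$ contains a ball of radius $\rho/2$ through the origin. So we can fix $\rho\ge3$, as large as we wish, such that for all large $j$ we have $P\subset2B$ and
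\[
\gamma(\rho(P-z))>v_1\qquad(z\in P).
\]
Let $Q=(1-\delta)P\times[\delta,\rho]$. Let $\phi_0:Q\to\R^N$ send $(z,\lambda)$ to the point with $a_i=\lambda(1-\langle z,u_i\rangle)$, which represents the polytope $\lambda(P-z)$. Then
\begin{equation}\label{top}
J\circ\phi_0\le|\mu_j|G(3\rho)\ \text{ on }Q,\qquad W\circ\phi_0>v_1\ \text{ on }\{\lambda=\rho\}.
\end{equation}
On the other faces of $Q$, some $a_i$ is at most $\rho\delta$. Given $j$ and $T>0$, we can therefore choose $\delta>0$ so small that $\rho\delta\le r_0$, $\gamma(4\delta B)<v_0$ and
\begin{equation}\label{side}
J\circ\phi_0<-T\quad\text{wherever }\lambda=\delta\text{ or }z\in(1-\delta)\partial P .
\end{equation}
Let $\Gamma$ be the set of continuous maps $\phi:Q\to\R^N$ with $\phi=\phi_0$ on $\partial Q$.

\begin{lemma}\label{link}
For $\phi\in\Gamma$ and $v\in[v_0,v_1]$, there is $y\in\phi(Q)$ with $W(y)=v$ and $J(y)\ge|\mu_j|G(r_0)$.
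\end{lemma}

\begin{proof}
Put $b(K)=\int_Kx\,d\gamma$. If $\gamma(K)\ge v_0$ and $h_K(u)\le r_0$, then $\gamma(K\cap\{x_u<-v_0/2\})\ge v_0/2$. Hence
\begin{equation}\label{bar}
\langle b(K),u\rangle\le r_0-v_0^2/4<0 .
\end{equation}
Let $K_\zeta$ be the polytope represented by $\phi(\zeta)$, and put $Y(\zeta)=(b(K_\zeta),v-\gamma(K_\zeta))$. Apply Brouwer's theorem to $\zeta\mapsto\pi_Q(\zeta+Y(\zeta))$, where $\pi_Q$ is the nearest point map. This gives $\zeta=(z,\lambda)$ at which $Y(\zeta)$ lies in the outer normal cone of $Q$.

The last component of $Y$ is negative for $\lambda=\rho$ and positive for $\lambda=\delta$. Thus $\delta<\lambda<\rho$ and $\gamma(K_\zeta)=v$. The vector $b(K_\zeta)$ is a nonnegative combination of those $u_i$ with $\langle z,u_i\rangle=1-\delta$. For these indices $a_i=\lambda\delta\le r_0$, so \eqref{bar} gives $|b(K_\zeta)|^2\le0$. Hence $b(K_\zeta)=0$. By \eqref{bar} again, $a_i>r_0$ for all $i$.
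\end{proof}

\begin{lemma}\label{dense}
For a dense set of $v\in(v_0,v_1)$ there are $K\in\Kc$ and $t>0$ with $\gamma(K)=v$ and $\psi(h_K)S_\gamma(K,\cdot)=t\mu$. If $\psi(s)=s^{1-p}$ with $p<0$, we may also require $\int h_K^p\,d\mu\le r_0^p|\mu|$.
\end{lemma}

\begin{proof}
Take $T=1+|\mu_j||G(r_0)|$ and define
\[
\Theta_j(v)=\inf_{\phi\in\Gamma}\max\{J(y):y\in\phi(Q),\ W(y)\le v\}.
\]
This function is nondecreasing on $[v_0,v_1]$. By Lemma \ref{link} and \eqref{top}, it lies between $|\mu_j|G(r_0)$ and $|\mu_j|G(3\rho)$. By Fatou's lemma, $\liminf_j\Theta_j'(v)<\infty$ for almost every $v$. Fix such a $v\in(v_0,v_1)$, and pass to a subsequence with $\Theta_j'(v)<\Lambda$.

Fix $j$ and write $\Theta=\Theta_j$. Decompose $\nabla W=\tau\one+V$ with $V\perp\one$. By \eqref{top} and \eqref{side}, there is a continuous $\chi:\R^N\to[0,1]$ that vanishes on $\phi_0(\partial Q)$ and equals $1$ on $\{W\le v,\ J\ge\Theta(v)-1\}$. For $M\ge1$, consider the bounded vector field
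\[
X=\chi\Big(MV-\frac\Lambda N\one\Big).
\]
It satisfies $J(y+sX(y))=J(y)-s\Lambda\chi(y)$.

For small $s>0$, choose $\phi\in\Gamma$ with $J\le\Theta(v)+s^2$ on $\phi(Q)\cap\{W\le v\}$. The map $\phi+sX\circ\phi$ also belongs to $\Gamma$. So there is $y\in\phi(Q)$ such that $y'=y+sX(y)$ satisfies
\[
W(y')\le v-s,\qquad J(y')\ge\Theta(v-s)>\Theta(v)-\Lambda s+s^2 .
\]
If $W(y)\le v$, then $\chi(y)=1$ and $J(y')\le\Theta(v)+s^2-\Lambda s$, which is impossible. Hence $W(y)>v\ge W(y')+s$. Since $\nabla W$ is bounded and uniformly continuous, for $s$ small enough we obtain
\[
|W(y)-v|\le\frac1M,\qquad J(y)\ge\Theta(v)-\frac1M,\qquad\langle\nabla W(y),X(y)\rangle\le-\frac12 .
\]
The last inequality implies $\Lambda\tau(y)\ge\frac12+M|V(y)|^2$.

Let $M\to\infty$ and use \eqref{PS}. We obtain a solution $K_j$ of \eqref{disc} with $t_j\ge1/(2\Lambda)$, $\gamma(K_j)=v$ and $J\ge|\mu_j|G(r_0)$. Lemma \ref{compact} gives the limit $K$.

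Finally, let $\psi(s)=s^{1-p}$ with $p<0$. Then $\psi_j=\psi$ on $[0,j^{1/|p|}]$. For large $j$, the bound on $J$ therefore reads $\int h_{K_j}^p\,d\mu_j\le r_0^p|\mu_j|$. Replace $h_{K_j}$ by $h_{K_j}+\eps$, let $j\to\infty$, and then let $\eps\to0$.
\end{proof}

In the rest of this section, $p\le0$ and $\mu=f\sigma$, with $f$ as in Theorem \ref{T1}.

\begin{lemma}\label{inside}
Let $K\in\Kc$ satisfy $\psi(h_K)S_\gamma(K,\cdot)=tf\sigma$ with $t>0$. If $\psi(s)\le Cs^{n-1}$ for small $s$, then $K\in\Ko$.
\end{lemma}

\begin{proof}
The equation gives $\sigma(\{h=0\})=0$ and $\int\psi(h)^{-1}d\sigma<\infty$. If $h(w)=0$, then $h(u)\le C|u-w|$, and this integral diverges.
\end{proof}

\subsection{The proof of case $v\ne\frac12$}
Let $v>\frac12$ and $\psi(s)=s^{1-p}$. On $\{W\ge v\}$ we have $a_i\ge\Phi^{-1}(v)>0$ for all $i$. So $J$ attains its minimum on this set, necessarily at a point where $W=v$. The vector $\nabla W$ is nonzero and has nonnegative entries. By the Lagrange multiplier rule, $\nabla W=t_j\one$ at that point, with $t_j>0$. By \eqref{disc} and \eqref{iso},
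\[
t_j|\mu_j|\ge c\,\psi_j(\Phi^{-1}(v))\,v(1-v).
\]
Lemma \ref{compact} gives a solution.

Let $v<\frac12$. Apply Lemma \ref{dense} to the weights $\psi^{(k)}(s)=s^{1-p}\min(1,ks)^n$, which satisfy $\psi^{(k)}(2s)\le2^{n+1-p}\psi^{(k)}(s)$. We obtain solutions $(t_k,K_k)$ with $\gamma(K_k)\to v$. By Lemma \ref{inside}, $K_k\in\Ko$. By Theorem \ref{nocone}, $\inf t_k>0$. Lemma \ref{compact} gives a solution $K\in\Kc$ with $\gamma(K)=v$. If $p\le2-n$, then $K\in\Ko$ by Lemma \ref{inside}.

\subsection{The proof of case $v=\frac12$}
By Lemma \ref{compact}, it suffices to find solutions $(t_k,K_k)$ of \eqref{eq} with $\gamma(K_k)\to\frac12$ and $\inf t_k>0$.

If $p>1-n$, take solutions with $\gamma(K_k)\downarrow\frac12$, and put $r_k=\min_{\Sn}h_{K_k}$. Lemma \ref{sub} gives $t_k\le Cr_k^{\beta'}$. Together with \eqref{iso}, it also gives
\[
c\le A(\partial K_k)=t_k\int h_{K_k}^{p-1}f\,d\sigma\le Ct_kr_k^{-\beta}\le Cr_k^{\beta'-\beta}.
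\]
Thus $r_k\ge c$, and then $t_k\ge c$.

If $p\le1-n$, apply Lemma \ref{dense} with $\psi(s)=s^{1-p}$, $v_0=\frac25$ and $v_1\uparrow\frac12$. This gives solutions with $\gamma(K_k)\uparrow\frac12$ and $\int h_{K_k}^p\,d\sigma\le C$. They belong to $\Ko$ by Lemma \ref{inside}. Theorem \ref{super} gives $t_k\ge c$.

Finally, suppose that $K\in\Ko$ and that $S_{p,\gamma}(K,\cdot)$ has a positive $C^\alpha$ density. Then $h_K\in C^{2,\alpha}(\Sn)$ by \cite[Theorem 3.1]{FHX}, a consequence of Caffarelli's regularity theory. This completes the proof of Theorem \ref{T1}.\qed

\section{Non-existence of normalized solutions}

Both parts of Theorem \ref{T2} follow from the estimates of Section 3. The constants below do not depend on $\eta$.

\begin{proof}[Proof of Theorem \ref{T2}\,\textup{(i)}]
Fix $u_0\in\Sn$. For small $\eta>0$, choose a smooth $f_\eta\ge\eta$ with $\int f_\eta\,d\sigma=1$ and $f_\eta(u)=\eta$ for $|u-u_0|\ge\eta$. Suppose that $K\in\Ko$ satisfies $\gamma(K)=v$ and $S_{p,\gamma}(K,\cdot)=tf_\eta\sigma$. By \eqref{tail}, $\tau:=t\eta\le C\eta$.

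For $s\le v/2$, put $X_s=\tau s^{p-1}\sigma(U_s)$ and $d=\diam U_s$. Lemma \ref{edge} gives $X_sd\le Cs$, and clearly $X_s\le C\tau s^{p-1}d^{n-1}$. Hence
\[
X_s^n\le C\tau s^{p-1}(X_sd)^{n-1}\le C\tau s^{p+n-2}.
\]
Since $p+n-2>0$ and $h>0$, summation over dyadic $s$ yields $\tau\int h^{p-1}d\sigma\le C\eta^{1/n}$. This quantity bounds $S_\gamma(K,\{|u-u_0|\ge\eta\})$. Therefore $D(K,u_0)\le C\eta^{1/n}$. As $v<\frac12$, Corollary \ref{cor} shows that this is impossible for small $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}\,\textup{(ii)}]
Suppose that $\gamma(K)=\frac12$ and $S_{p,\gamma}(K,\cdot)=t(\delta_{u_0}+\eta\sigma)$. Put $r=\min_{\Sn}h$, $a=h(u_0)$ and $F=S_\gamma(K,\{u_0\})$. Then $0<r\le C$ and $t=a^{1-p}F$. By Lemma \ref{sub}, both $t$ and $aF$ are at most $Cr^{\beta'}$, and
\[
S_\gamma(K,\Sn\setminus\{u_0\})=t\eta\int h^{p-1}\,d\sigma\le C\eta r^{\beta'-\beta}\le C\eta .
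\]
For small $\eta$, inequality \eqref{iso} therefore gives $F\ge c$. Consequently $a\le Cr^{\beta'}\le C$. Since $p\le0$, we also have $t\le Ca$.

By \eqref{wedge}, $|u-u_0|\le2\pi(h(u)+a)$. Using Lemma \ref{sub} again, we find
\[
D(K,u_0)\le2\pi t\eta\int(h^p+ah^{p-1})\,d\sigma\le Ct\eta(1+ar^{-\beta})\le C\eta a .
\]
The facet with normal $u_0$ has Gaussian area $F\ge c$, so \eqref{flat1} applies. It gives
\[
ca\le\Phi(a)-\tfrac12=\gamma(H(u_0,a)\setminus K)\le C\eta a .
\]
Since $a>0$, this fails for small $\eta$.
\end{proof}

\section{Existence and multiplicity of non-normalized solutions}

In this section we prove Theorem \ref{T3}. Throughout, $\psi(s)=s^{1-p}$, so that $G'(s)=s^{p-1}$. We first show that every subsolution is contained in a solution.

\begin{lemma}\label{subsol}
Let $\mu$ be admissible and $\mu\le S_{p,\gamma}(L,\cdot)$ for some $L\in\Kc$. Then there is $K\in\Ko$ with $K\supset L$ and $S_{p,\gamma}(K,\cdot)=\mu$.
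\end{lemma}

\begin{proof}
Take polytopes $P_j\in\Ko$ with $P_j\supset L$ and $P_j\to L$. Approximate the density of $\mu$ with respect to $S_{p,\gamma}(L,\cdot)$, in $L^1$, by continuous functions $g_j$ with values in $(0,1)$. After passing to a subsequence of the $P_j$, we have $\mu_j:=g_jS_{p,\gamma}(P_j,\cdot)\to\mu$ weakly.

Write $P_j=P(a^0)$ and $\mu_j=\sum m_i\delta_{u_i}$, where the $u_i$ are the facet normals. Put $\mathcal F_i(a)=m_i-a_i^{1-p}F_i(a)$. Then $m_i>0$ and $\mathcal F_i(a^0)<0$. By \eqref{facet}, there is a large $R=R_j$ such that
\begin{equation}\label{sign}
\mathcal F_i(a)<0\ \text{ if }a\ge a^0\text{ and }a_i=a_i^0,\qquad
\mathcal F_i(a)>0\ \text{ if }a_i\notin(1/R,R).
\end{equation}
The function $\sum m_iG(a_i)-\gamma(P(a))$ has partial derivatives $a_i^{p-1}\mathcal F_i(a)$. By \eqref{sign}, it attains its minimum over $\{a\ge a^0\}$ at an interior point $a$. Thus $K_j=P(a)$ contains $L$ and satisfies $S_{p,\gamma}(K_j,\cdot)=\mu_j$. By Lemma \ref{compact}, we may assume that $K_j\subset R_0B$ and that $K_j$ converges to a solution $K\supset L$.

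Suppose that $h_K(w)=0$ for some $w\in\Sn$. Compare the minimizer with the vector $(a_i+s\langle u_i,w\rangle_+)_i$, whose polytope contains $K_j+[0,sw]$. Using $m_i=a_i^{1-p}F_i(a)$ and $a_i\le R_0$, and letting $j\to\infty$, we get
\begin{align*}
\gamma(K+[0,sw])-\gamma(K)
&\le\int_0^s\!\!\int_{\partial K}\Big(1+\frac{\lambda(\nu_w)_+}{R_0}\Big)^{p-1}(\nu_w)_+\,dA\,d\lambda\\
&=I_0s-cs^2+O(s^3),
\end{align*}
where $I_0=\int(\nu_w)_+\,dA$ and $c>0$. On the other hand, $x_w\le0$ on $K$. So the left side equals
\[
\int_0^s\!\!\int_{\partial K}e^{-\lambda x_w-\lambda^2/2}(\nu_w)_+\,dA\,d\lambda\ge I_0s-O(s^3).
\]
This is a contradiction for small $s>0$. Hence $K\in\Ko$.
\end{proof}

We shall use the following form of the minimax principle \cite[Theorem 2.9]{Wil}. Let $\mathcal E\in C^1(\R^N)$, and suppose that every sequence along which $\nabla\mathcal E\to0$ is bounded. Let $Q$ be a convex body in a Euclidean space, and let $\phi$ range over the continuous extensions to $Q$ of a continuous map $\phi_0:\partial Q\to\R^N$. If
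\[
\sup_\phi\min_Q\mathcal E\circ\phi<\min_{\partial Q}\mathcal E\circ\phi_0,
\]
then the left side is a critical value of $\mathcal E$.

\begin{proof}[Proof of Theorem \ref{T3}]
\textbf{Step 1.} We prove (iii).

Fix $0<\eps<\frac18$. Use the construction of Section \ref{setup} with $v_0=\eps$, $v_1=\frac12-\eps$ and $T=1/t$, taking $\rho$ so large that $\gamma(\rho B)>1-\eps$. Let $t$ be so small that $t|\mu_j||G|\le\eps$ on $[r_0,3\rho]$. By \eqref{PS}, the minimax principle applies to $\mathcal E=W-tJ$. Its critical points solve \eqref{disc}. For large $j$ we find three critical values.

By \eqref{top} and Lemma \ref{link}, the number $\sup_{\phi\in\Gamma}\min_Q\mathcal E\circ\phi$ lies in $[-\eps,2\eps]$. By \eqref{top} and \eqref{side}, $\mathcal E\ge\frac12-2\eps>2\eps$ on $\phi_0(\partial Q)$. So this number is a critical value.

Next fix $z\in(1-\delta)\partial P$, and consider paths from $\phi_0(0,\rho)$ to $\phi_0(z,\rho)$. At both ends, $\mathcal E\ge1-2\eps$. Every such path meets the set $\{\min_ia_i=\eps\}$, on which $\mathcal E\le\frac12+2\eps<1-2\eps$. Along the path $s\mapsto\phi_0(sz,\rho)$ we have $\mathcal E\ge\frac12-2\eps$. So there is a critical value within $2\eps$ of $\frac12$.

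Lastly, $\mathcal E$ attains its maximum on $\{\min_ia_i\ge\eps\}$. This maximum lies in $[1-2\eps,1+\eps]$ and exceeds the boundary values. It is a third critical value.

It remains to compare $\mathcal E$ with $W$ at a critical point. Lemma \ref{compact} gives $a_i\le C\ell(t)$. Moreover, $G_j(s)\ge G(\eps)-\eps/\psi_j(s)$ for all $s>0$, and $t\sum m_i/\psi_j(a_i)=\sum F_i(a)\le C$. Hence, for large $j$,
\[
-C\eps\le tJ\le t|\mu_j|G(C\ell(t))\le Ct\ell(t).
\]
Thus $|W-\mathcal E|\le C\eps$ for small $t$, with $C$ independent of $\eps$. Letting $j\to\infty$ in Lemma \ref{compact}, we obtain solutions whose Gaussian volumes are within $C\eps$ of $0$, $\frac12$ and $1$.

\smallskip\noindent\textbf{Step 2.} We prove (i).

By Step 1, the set defining $t^*$ contains positive numbers. By Lemma \ref{compact}, its supremum is finite and attained. Lemma \ref{subsol} gives a solution in $\Ko$ for each $t\in(0,t^*]$. There is no solution for $t>t^*$, by the definition of $t^*$.

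\smallskip\noindent\textbf{Step 3.} We prove (ii).

Let $0<t<t^*$, and let $L\in\Ko$ be a solution for $t^*$, with $L\subset R_0B$. For $\lambda>1$ close to $1$,
\[
S_{p,\gamma}(\lambda L,\cdot)\ge\lambda^{n-p}e^{-(\lambda^2-1)R_0^2/2}\,t^*\mu\ge t\mu .
\]
Lemma \ref{subsol} gives a solution $K\supset\lambda L$ of \eqref{eq}.

Now take polytopes $P_j=P(a^0)\to L$, and put $\mu_j=(t/t^*)S_{p,\gamma}(P_j,\cdot)$. Then $\mu_j\to t\mu$. Define $\mathcal F$ as in Lemma \ref{subsol}, so that \eqref{sign} holds. On the box $\mathcal O'=\prod(a_i^0,R)$, the signs in \eqref{sign} give $\deg(\mathcal F,\mathcal O',0)=1$.

Consider also the larger box $\mathcal O=(1/R,R)^N$. The maps $\mathcal F+s\one$, $s\ge0$, have no zero on $\partial\mathcal O$, and for large $s$ they have none in $\mathcal O$. Hence $\deg(\mathcal F,\mathcal O,0)=0$.

It follows that $\mathcal F$ has a zero $a$ with $a_i<a_i^0$ for some $i$. By Lemma \ref{compact}, a subsequence of the polytopes $P(a)$ converges to a solution $K'$ of \eqref{eq} with $h_{K'}(u)\le h_L(u)$ for some $u\in\Sn$. Since $h_K\ge\lambda h_L>h_L$, we have $K'\ne K$.
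\end{proof}

\noindent\textbf{Remark.} Let $p\le2-n$ and $\mu=f\sigma$, with $f$ positive and H\"older continuous. By Lemma \ref{inside}, all the solutions in Theorem \ref{T3} belong to $\Ko$, and hence are classical. By Theorem \ref{nocone}, the values $0$, $\frac12$ and $1$ are the only possible limits of Gaussian volumes of solutions as $t\to0$.

\end{document}
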